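\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Memory Lower Bounds for Learning with Experts:\\ A Pigeonhole Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In prediction with expert advice, an algorithm guesses a bit on each of $T$ days after hearing the guesses of $n$ experts, and it tries to err not much more often than the best of them. Woodruff, Zhang, and Zhou (NeurIPS 2023) showed that a deterministic algorithm with average regret $R$ needs $\Omega\left(\frac{nM}{RT}\right)$ bits of memory, where $M$ is the number of mistakes of the best expert. Their argument goes through the information complexity of a multiparty testing problem.

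We prove this theorem in half a page, using only the pigeonhole principle and double counting. The proof gives an explicit constant and does not need the hypothesis $n=o(2^T)$. A weighted version of the same count gives the extension to randomized algorithms with exponentially small failure probability.
\end{abstract}

\section{Introduction}
The discrete prediction with experts problem is played over $T$ days. Each day, $n$ experts announce a bit, the algorithm announces a bit of its own, and then the correct bit is revealed. If the best expert makes $M$ mistakes, an algorithm with (average) regret $R$ is allowed $M+RT$ mistakes. Classical solutions such as weighted majority~\cite{LW94} keep a counter for every expert.

\paragraph{Memory bounds.}
Srinivas, Woodruff, Xu, and Zhou~\cite{SWXZ22} asked how much of this memory is necessary. Among other results, they showed that when the best expert is accurate enough and the input is fixed in advance, sampling experts at random brings the space down to $\widetilde O\left(\frac{n}{RT}\right)$.

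\paragraph{Determinism.}
A deterministic algorithm keeps its guarantee even when the input reacts to its predictions. Woodruff, Zhang, and Zhou~\cite{WZZ23a,WZZ23b} determined the price of determinism. Their main theorem is a space lower bound of $\Omega\left(\frac{nM}{RT}\right)$, which is matched up to logarithmic factors by taking majority votes over successive pools of experts.

Their proof reduces from the problem of detecting one biased column in a random matrix whose rows are held by different players. It bounds communication by information cost, passes to a single column by a direct sum theorem, and then shows that many messages must be informative about that column.

\subsection{Our Contributions}
\paragraph{A short proof for deterministic algorithms.}
We give a direct proof of \cite[Theorem~1.1]{WZZ23a}, in the following explicit form.

\begin{theorem}[Deterministic algorithms]\label{thm:det}
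Let $n\ge2$ and $M+RT<T$. Suppose a deterministic algorithm with $s$ bits of memory achieves regret $R$ whenever the best expert makes at most $M$ mistakes. Then
\[
s+1\ \ge\ \frac{n(M+1)}{2RT}.
\]
In particular, $s=\Omega\left(\frac{nM}{RT}\right)$.
\end{theorem}

The two side conditions, which are implicit in \cite{WZZ23a}, exclude only cases in which no memory is needed. A single expert can simply be followed, and if $M+RT\ge T$ then the algorithm is allowed to err every day. The assumption $n=o(2^T)$ of \cite{WZZ23a} is not required. Appendix~\ref{sec:variants} treats other readings of the guarantee, including a promise of \emph{exactly} $M$ mistakes.

\paragraph{Overview of the proof of Theorem~\ref{thm:det}.}
On each day, $2^n$ inputs make the algorithm err, and at least $2^{n-s}$ of them lead to one memory state. The adversary commits to that state but postpones the choice of input. A set of inputs this large can force at most $s+1$ experts to be wrong. So after $L$ days, some expert has been forced to be wrong at most $(s+1)L/n$ times. The adversary now chooses all the inputs in favor of this expert, and the algorithm still errs on all $L$ days. Taking $L$ just above $M+RT$ gives the theorem.

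\paragraph{Randomized algorithms.}
Theorem~3.8 of \cite{WZZ23a} extends the bound to randomized algorithms that fail with probability $2^{-\Theta(T)}$. We recover this as well. The right benchmark is the failure probability of guessing at random, which takes no memory.

\begin{theorem}[Randomized algorithms]\label{thm:rand}
Fix $c>0$, and let $n\ge2$, $M+RT<T$, and $T>6/c$. Let $p$ be the probability that $T$ fair coins show more than $M+RT$ heads. Suppose that on every fixed stream whose best expert makes at most $M$ mistakes, a randomized algorithm achieves regret $R$ with probability at least $1-2^{-cT}p$. Then it uses $\Omega_c\left(\frac{nM}{RT}\right)$ bits of memory.
\end{theorem}

We always have $p\ge2^{-T}$, so this covers the failure probability $e^{-cT}2^{-T}/8$ used in the proof in \cite{WZZ23a}. If $M+RT<T/2$, then $p\ge1/2$, and every failure probability $2^{-\Omega(T)}$ is covered. The factor $p$ cannot be dropped in general, because random guessing already fails with probability $2^{-\Omega(T)}$ when, say, $M+RT\ge0.51T$.

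\subsection{Related Work}
\paragraph{Earlier proofs.}
The closest work is \cite{WZZ23a} and its conference version \cite{WZZ23b}, and we know of no proof of their theorem elsewhere. For $M=\Omega(T)$, the appendix of \cite{WZZ23a} gives a second information-theoretic argument, built on the ``mostly set disjointness'' analysis of Kamath, Price, and Woodruff~\cite{KPW21}.

Two of our ideas come from these papers. One is to use only the first $O(RT)$ days~\cite{WZZ23a}. The other is to alter a column in the places about which the transcript says little~\cite{KPW21,WZZ23a}; our blocked experts play the role of the informative indices of \cite{WZZ23a}. That inputs with a common transcript form a product set is the standard rectangle property of communication protocols~\cite{KN97}. What we add is the observation that one large product set, on which the algorithm always errs, suffices and can be analyzed by counting. This removes the testing problem, the reduction, the direct sum theorem, and the information cost bound.

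\paragraph{Adaptive inputs.}
Peng and Zhang~\cite{PZ23} and Peng and Rubinstein~\cite{PR23} prove memory lower bounds against adaptive adversaries in the model where the algorithm selects an expert each day. The former use a counting argument over zero-sum games, and the latter use a direct product theorem for set disjointness. Their bounds are not parameterized by $M$.

\section{Preliminaries}
\paragraph{Notation.}
Throughout, $M\ge0$ is an integer, $R>0$, $s\ge1$, and logarithms are in base $2$. We write
\[
K=M+\lfloor RT\rfloor
\]
for the number of mistakes the algorithm is allowed. The condition $M+RT<T$ says that $K+1\le T$.

\subsection{Streaming Model}
The \emph{input} on a day is a pair $(x,y)\in\{0,1\}^n\times\{0,1\}$, where $x_i$ is the prediction of expert $i$ and $y$ is the outcome. A \emph{stream} is a sequence of at most $T$ inputs. It is \emph{valid} if some expert makes at most $M$ mistakes on it.

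A deterministic algorithm with $s$ bits of memory has a fixed initial state and is in one of at most $2^s$ states at the end of each day. Its prediction on day $t$ is an arbitrary function of $t$, its state, and $x$. Its next state is an arbitrary function of $t$, its state, and $(x,y)$. A randomized algorithm is a distribution over such algorithms, so it is not charged for storing random bits.

\begin{definition}[Regret guarantee]\label{def:regret}
An algorithm \emph{achieves regret $R$ with failure probability $\delta$} if, on each valid stream of length $T$, it makes more than $K$ mistakes with probability at most $\delta$. For deterministic algorithms, $\delta=0$.
\end{definition}

The guarantee then holds on shorter valid streams too, since these can be extended by days on which every expert is right.

\subsection{Entropy}
The following standard fact is needed only for Theorem~\ref{thm:rand}. Let $H(q)=-q\log q-(1-q)\log(1-q)$.

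\begin{lemma}[Entropy bound on the size of a set]\label{lem:entropy}
Let $A\subseteq\{0,1\}^m$ be nonempty, and let $q_j$ be the fraction of its members whose $j$-th bit is $1$. Then $\log|A|\le\sum_jH(q_j)$. In particular, for $0\le\eta\le1/2$, at most $2^{H(\eta)m}$ strings have at most $\eta m$ ones.
\end{lemma}
\begin{proof}
The first claim is subadditivity of entropy~\cite{CT06}, applied to a uniformly random member of $A$. For the set in the second claim, symmetry gives $q_j\le\eta$ for all $j$.
\end{proof}

\section{Lower Bounds for Arbitrary-Order Streams}
Sections~\ref{sec:warmup} and~\ref{sec:det} contain the whole proof of Theorem~\ref{thm:det}. Sections~\ref{sec:rand} and~\ref{sec:key} adapt it to randomized algorithms.

\subsection{Warm-up: Two Experts}\label{sec:warmup}
It is folklore that a deterministic algorithm can be made to err twice as often as the best expert; see, e.g., \cite[Theorem~1.1]{Haz19}. We use this only to replace $K+1$ by $2RT$ in the final bound.

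\begin{lemma}[Two experts]\label{lem:two}
Under the hypotheses of Theorem~\ref{thm:det}, we have $K+1\le2RT$.
\end{lemma}
\begin{proof}
For $K+1$ days, let experts $1$ and $2$ disagree, and let the outcome contradict the algorithm. This stream cannot be valid, so each of the two experts errs at least $M+1$ times. Exactly one of them errs each day, so $K+1\ge2(M+1)$. Hence $M+1\le\lfloor RT\rfloor$, and $K+1\le2RT$.
\end{proof}

\subsection{Lower Bound for Deterministic Algorithms}\label{sec:det}
\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $L=K+1$, and let $\sigma_0$ be the initial state. For $t=1,\ldots,L$, consider the algorithm on day $t$ in state $\sigma_{t-1}$. For each $x\in\{0,1\}^n$, exactly one outcome $y$ makes it err. By the pigeonhole principle, among these $2^n$ inputs there is a set $A_t$ of at least $2^{n-s}$ that all lead to the same next state, which we call $\sigma_t$. On every stream in
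\[
A_1\times A_2\times\cdots\times A_L,
\]
the algorithm passes through $\sigma_1,\ldots,\sigma_L$ and makes $L>K$ mistakes. So none of these streams is valid.

Call an expert \emph{blocked} on day $t$ if it is wrong on every input in $A_t$. We count the pairs (expert, day on which it is blocked) in two ways.

\emph{Each expert is blocked on at least $M+1$ days.} Given an expert, choose from each $A_t$ an input on which it is right, if there is one, and any input otherwise. On the resulting stream the expert errs only when it is blocked, and the stream is not valid.

\emph{Each day, at most $s+1$ experts are blocked.} If $b$ experts are blocked on day $t$, then an input in $A_t$ is determined by its outcome and the predictions of the other $n-b$ experts. Thus $2^{n-s}\le|A_t|\le2^{n-b+1}$, so $b\le s+1$.

Therefore $n(M+1)\le(s+1)L$, and $L\le2RT$ by Lemma~\ref{lem:two}.
\end{proof}

\subsection{Lower Bound for Randomized Algorithms}\label{sec:rand}
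Let $p_\ell$ be the probability that $\ell$ fair coins show more than $K$ heads, so that $p=p_T$. If each outcome is a fresh fair coin, then any algorithm errs independently with probability $1/2$ each day. It therefore makes more than $K$ mistakes in $\ell$ such days with probability exactly $p_\ell$.

The next lemma says that an algorithm with little memory cannot do much better than this on valid streams. We prove it in Section~\ref{sec:key}.

\begin{lemma}[Failure probability with small memory]\label{lem:key}
Let $M\ge1$, $K<L\le T$, $0<\eta<1/2$, and $\beta=1-H(1/2-\eta)>0$. Suppose an algorithm with $s$ bits of memory achieves regret $R$ with failure probability $\delta$. If $(s+3)L\le\beta\eta nM/2$, then
\[
\delta\ \ge\ \frac{p_L}{4}\left((1-2\eta)\,2^{-H(\eta)}\right)^L.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
We may assume $M\ge1$. Let $\delta=2^{-cT}p$ and $L=\min(T,2K+1)$. Then $p_L$ equals $p$ or $1/2$, so $p_L\ge p/2$. Choose $\eta=\eta(c)>0$ so small that $(1-2\eta)2^{-H(\eta)}\ge2^{-c/2}$. The conclusion of Lemma~\ref{lem:key} would give $\delta\ge2^{-cT/2}p/8$, which is false because $cT>6$. Hence
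\[
s+3>\frac{\beta\eta nM}{2L}.
\]

It remains to show that $L=O_c(RT)$. Let $r=\lfloor RT\rfloor$. If $r>M$, then $L\le2(M+r)+1\le4RT$.

If $r\le M$, let experts $1$ and $2$ disagree for $\ell=\min(T,2M+1)$ days, with uniformly random outcomes. Every such stream is valid, so $\delta\ge p_\ell$. Since $\delta<p_T$, we must have $\ell=2M+1$. With probability $2^{-2r-1}$, the first $2r$ of $\ell$ coins are heads and so are a majority of the other $2(M-r)+1$, which makes at least $K+1$ heads. Thus $2^{-cT}\ge\delta\ge2^{-2r-1}$. So $r\ge(cT-1)/2\ge cT/3$, and $L\le T\le3RT/c$.
\end{proof}

\subsection{Proof of the Failure Probability Bound}\label{sec:key}
We repeat the count of Section~\ref{sec:det} with two changes. We use all large product sets instead of one, and we call an expert blocked as soon as it is noticeably biased toward being wrong.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
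Choose a uniformly random stream of length $L$ and a uniformly random expert $I$, independently of each other and of the algorithm's random bits. Let $F$ be the event that the algorithm makes more than $K$ mistakes, and let $G$ be the event that $I$ makes at most $\eta M$ mistakes. The event $G$ does not depend on the algorithm's random bits, and it implies that the stream is valid. Since $M\le L$, Lemma~\ref{lem:entropy} gives
\begin{equation}\label{eq:upper}
\Pr[F\cap G]\ \le\ \delta\Pr[G]\ \le\ \delta\,2^{(H(\eta)-1)L}.
\end{equation}

For a lower bound, fix the algorithm's random bits. The \emph{record} of a stream lists, for each day, whether the algorithm erred and which state it reached. There are at most $2^{(s+1)L}$ records. The streams with a given record form a product $A_1\times\cdots\times A_L$, where $A_t$ consists of the inputs that produce the $t$-th entry of the record from the preceding state.

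Call a record \emph{heavy} if it shows more than $K$ mistakes and has probability at least $2^{-(s+3)L}$. The records with more than $K$ mistakes have total probability $p_L\ge2^{-L}$. The records below the probability threshold have total probability at most $2^{-2L}\le p_L/2$. So the record is heavy with probability at least $p_L/2$.

Condition on a heavy record. The inputs are now independent and uniform in $A_1,\ldots,A_L$, and $I$ is still uniform and independent of them. Call an expert \emph{blocked} on day $t$ if it is right on less than a $1/2-\eta$ fraction of $A_t$, and let $b_t$ be the number of such experts. Encode an input by its outcome and the $n$ bits saying which experts are right. Lemma~\ref{lem:entropy} then gives $|A_t|\le2^{n+1-\beta b_t}$, so
\[
2^{-(s+3)L}\ \le\ \prod_{t=1}^L\frac{|A_t|}{2^{n+1}}\ \le\ 2^{-\beta\sum_tb_t}.
\]
Thus $\sum_tb_t\le(s+3)L/\beta\le\eta nM/2$, and at least half of the experts are blocked on at most $\eta M$ days. If $I$ is one of them, then with probability at least $(1/2-\eta)^L$ it is right on every day on which it is not blocked, and then $G$ holds. Therefore
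\[
\Pr[F\cap G]\ \ge\ \frac{p_L}{2}\cdot\frac12\cdot\left(\frac12-\eta\right)^L.
\]
This holds for every setting of the algorithm's random bits, hence also on average. Comparing with \eqref{eq:upper} proves the lemma.
\end{proof}

\begin{thebibliography}{SWXZ22}
\bibitem[CT06]{CT06}
T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}. Second edition, Wiley, 2006.

\bibitem[Haz19]{Haz19}
E.~Hazan.
Introduction to online convex optimization. arXiv:1909.05207, 2019.

\bibitem[KN97]{KN97}
E.~Kushilevitz and N.~Nisan.
\emph{Communication Complexity}. Cambridge University Press, 1997.

\bibitem[KPW21]{KPW21}
A.~Kamath, E.~Price, and D.~P. Woodruff.
A simple proof of a new set disjointness with applications to data streams.
In \emph{CCC}, 2021. arXiv:2105.11338.

\bibitem[LW94]{LW94}
N.~Littlestone and M.~K. Warmuth.
The weighted majority algorithm.
\emph{Information and Computation}, 108(2):212--261, 1994.

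\bibitem[PR23]{PR23}
B.~Peng and A.~Rubinstein.
Near optimal memory-regret tradeoff for online learning.
In \emph{FOCS}, 2023. arXiv:2303.01673.

\bibitem[PZ23]{PZ23}
B.~Peng and F.~Zhang.
Online prediction in sub-linear space.
In \emph{SODA}, 2023. arXiv:2207.07974.

\bibitem[SWXZ22]{SWXZ22}
V.~Srinivas, D.~P. Woodruff, Z.~Xu, and S.~Zhou.
Memory bounds for the experts problem.
In \emph{STOC}, 2022. arXiv:2204.09837.

\bibitem[WZZ23a]{WZZ23a}
D.~P. Woodruff, F.~Zhang, and S.~Zhou.
Streaming algorithms for learning with experts: Deterministic versus robust.
arXiv:2303.01709, 2023.

\bibitem[WZZ23b]{WZZ23b}
D.~P. Woodruff, F.~Zhang, and S.~Zhou.
On robust streaming for learning with experts: Algorithms and lower bounds.
In \emph{NeurIPS}, 2023.
\end{thebibliography}

\appendix
\section{Other Readings of the Regret Guarantee}\label{sec:variants}

\paragraph{Exactly $M$ mistakes.}
Suppose the guarantee is required only when the best expert makes exactly $M$ mistakes. Take a valid stream of length $T-M$ whose best expert makes $m\le M$ mistakes. Append $M-m$ days on which all experts are wrong and $m$ days on which all are right. The best expert now makes exactly $M$ mistakes in $T$ days. So the algorithm satisfies Definition~\ref{def:regret} with horizon $T-M$ and the same total regret $RT$, and both theorems apply with that horizon.

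In particular, the inequality of Theorem~\ref{thm:det} holds whenever $n\ge2$ and $2M+RT<T$. The latter condition is necessary. If it fails, then always contradicting expert $1$ uses no memory and makes at most $T-M\le M+RT$ mistakes.

\paragraph{Regret against the realized best expert.}
Suppose instead that for every $m\le M$, the algorithm must make at most $m+RT$ mistakes when the best expert makes $m$. This implies Definition~\ref{def:regret} for $M$ and for every smaller value, so both theorems apply. It also gives a bound when $M+RT\ge T$, provided $R<1$ and $M\le T$. Applying Theorem~\ref{thm:det} with $T-\lfloor RT\rfloor-1$ in place of $M$ yields
\[
s+1\ \ge\ \frac{n(T-\lfloor RT\rfloor)}{2RT}\ \ge\ (1-R)\,\frac{nM}{2RT}.
\]
Under this reading, the deterministic bound $\Omega\left(\frac{nM}{RT}\right)$ therefore holds for all $M\le T$ as long as $R$ is bounded away from $1$.

\end{document}
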